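\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vep}{\varepsilon}
\newcommand{\as}{\alpha_s}
\newcommand{\I}{{\cal I}}
\newcommand{\dd}{\partial}

\begin{document}

\begin{center}
{\Large\bf NRQCD Factorization, Color Interference and\\[2mm]
Direction-Dependent Infrared Poles\\[2mm]
in Heavy Quarkonium Production}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the infrared poles that remain when a heavy quark pair is required to
be a color singlet and all other final states are summed. NRQCD factorization
requires these poles to be independent of the lightlike Wilson lines that
represent the other energetic partons, as two-loop calculations have confirmed
for pairs created as octets. We show that this property fails in general. We
compute the full direction dependence of the real part of the NNLO pole, for any
number of outgoing partons and any relative velocity, and find a singlet-octet
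interference term that no gauge-completed matrix element contains. From it we
derive a direction-dependent double pole in the gauge-completed octet matrix
element itself at three loops. We relate the effect to the scale dependence of
the coupling, and exhibit a corresponding logarithm of the binding energy in four
dimensions.
\end{abstract}

\section{Introduction}

Heavy quarkonium production combines a perturbative step, the creation of a
quark pair, with a nonperturbative one, its evolution into a color-neutral bound
state. For three decades the two have been separated with the help of
nonrelativistic QCD (NRQCD), in which the cross section for a quarkonium $H$ is
written as \cite{BBL}
\begin{equation}
d\sigma_{H+X}=\sum_n d\hat\sigma_{Q\bar Q[n]+X}\,\langle{\cal O}^H_n\rangle\,.
\label{nrqcd}
\end{equation}
The predictive power of this formula rests on the matrix elements
$\langle{\cal O}^H_n\rangle$ being the same in every process.

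A pair that changes its color does so in the field of the other energetic partons
in the event. Nayak, Qiu and Sterman \cite{NQS} showed that soft exchanges with
these partons leave an infrared pole at next-to-next-to-leading order (NNLO).
The pole can be matched if each octet operator is supplemented by a lightlike
Wilson line. This ``gauge completion'' introduces a direction $l$, on which the
poles must not depend. They verified the independence at two loops, first at order
$v^2$ in the quark velocity and then for all $v$ \cite{NQS06}. Bodwin, Chung, Ee,
Kim and Lee \cite{BCEKL} confirmed it in a covariant calculation, which corrected
a sign and found further direction-independent poles. Zhang, Meng, Ma and Chao
\cite{ZMMC} confirmed it without the eikonal approximation. Independence is known
to fail for a massive spectator, through an effect that vanishes with the
spectator's mass \cite{transfer}. For massless partons, its status beyond these
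two-loop tests has remained open \cite{BCEKL,BCV}.

In this paper we answer the question in the negative. The earlier tests took the
pair to be created as an octet in both the amplitude and its conjugate. We remove
this restriction and find, at NNLO, a real pole that depends on the directions and
colors of the light partons, Eq.~(\ref{main2}) below. It needs at least two light
partons, and so is absent from a matrix element with one Wilson line. One order
higher, an emitted gluon supplies the second parton. The octet-to-singlet infrared
factor of Refs.~\cite{NQS,NQS06} then acquires, in $4-2\vep$ dimensions, the term
\begin{equation}
\I^{(8\to1)}\ \supset\ -\,\frac{\as^3}{\vep^2}\,
\frac{N_c^2(N_c^2-1)}{192\pi}\,\frac{(1-v)^2}{2v}\,
\ln^2\frac{1-v\cos\theta}{1+v\cos\theta}\,.
\label{intro3}
\end{equation}
Here $v$ is the speed of the quark in the pair rest frame, and $\theta$ is the
angle between the quark and $l$ in that frame.

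The closest earlier result concerns virtual corrections. Two-loop amplitudes have
poles that correlate the colors of two massive partons and a third one
\cite{MSS}. Ferroglia, Neubert, Pecjak and Yang \cite{FNPY} computed them and
observed that they do not vanish at threshold. Our NNLO term has this color
structure. What we establish is the part that survives the sum over all real and
virtual radiation, which is the quantity that matters for Eq.~(\ref{nrqcd}).

Section 2 states the factorization properties that we take from the literature,
and Sec.~3 sets up the sum over final states. The two- and three-loop calculations
are in Secs.~4 and 5. In Sec.~6 we check the two-loop result by an independent
method and turn to bound states.

\section{Infrared Factors and NRQCD Factorization}

\subsection{Eikonal factors for arbitrary final states}

Let the quark and antiquark have four-velocities $v_1$ and $v_2$, with
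\begin{equation}
v_1\cdot v_2=\cosh\gamma\,,\qquad v=\tanh\frac\gamma2\,,\qquad
\coth\gamma-1=\frac{(1-v)^2}{2v}\,.
\end{equation}
They are produced together with $n$ massless partons in directions $l_j$. We take
all colored lines to be outgoing, as in leptonic annihilation or in a fragmentation
function, whose gauge link counts as one of the $l_j$. Soft gluons couple to the
product of ordered exponentials
\begin{equation}
W=\prod_i{\cal P}\exp\left[-ig\int_0^\infty d\lambda\;
\beta_i\cdot A^a(\lambda\beta_i)\,T_i^a\right],
\qquad \beta_i=v_1,v_2,l_1,\dots,l_n\,.
\end{equation}
The generators $T_i^a$ act on the color of line $i$, and $\sum_iT_i^a=0$ on the
states produced by the hard process. Indices $I,J$ will label the heavy lines and
$j,k$ the light ones.

Let $\Pi$ project the pair onto a singlet, and act as the identity on the light
lines. We will use
\begin{equation}
(T_1^a+T_2^a)\Pi=0\,,\qquad \Pi\,T_1^a\,\Pi=0\,,\qquad
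T_1\cdot T_2=\frac1{2N_c}-\frac{N_c}2\,\Pi\,.
\label{color}
\end{equation}
The sum over soft final states with a singlet pair is the color matrix
\begin{equation}
F=\langle0|\,\bar{\rm T}(W^\dagger)\;\Pi\;{\rm T}(W)\,|0\rangle\,,
\label{Fdef}
\end{equation}
where ${\rm T}$ and $\bar{\rm T}$ denote time and anti-time ordering.

We rely on two standard results. The first is the factorization of soft gluons
onto Wilson lines, reviewed in Sec.~2 of Ref.~\cite{NQS}. The second is the
renormalization of squared matrix elements of such lines
\cite{CH,BNRS,BBF}, which concerns short distances and does not depend on what is
measured at late times. In the form that we need, they read as follows.

(i) The infrared poles of the cross section are those of
$\sum_n\int{\rm Tr}\,[{\cal H}_n\,\I]$. The hard functions ${\cal H}_n$ are finite
color matrices, and the integral is over the $l_j$. The infrared factor
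$\I=\Pi+\sum_r\as^r\,\I^{(r)}$ is $F$ with its ultraviolet poles minimally
subtracted. Since the bare integrals are scaleless, $\I^{(r)}$ equals the $r$-loop
ultraviolet counterterm, which may be computed with any infrared regulator.

(ii) The infrared factor satisfies
\begin{equation}
\mu\frac{d\I}{d\mu}=\sum_{r\ge1}\as^r\,\Gamma^{(r)}[\I]\,,\qquad
\mu\frac{d\as}{d\mu}=-2\vep\as-b_0\as^2-b_1\as^3-\dots\,,
\label{rg}
\end{equation}
where the linear maps $\Gamma^{(r)}$ are finite at $\vep=0$. Their virtual terms
keep the number of lines fixed. Their real terms add a lightlike line for each
emitted parton. The one-loop real term is the square of the soft gluon current,
\begin{equation}
\Gamma^{(1)}_{\rm real}[O]=-\frac1\pi\sum_{i,i'}\int_{\hat n}
W_{ii'}\;T_i^a\,O^{ab}(\hat n)\,T_{i'}^b\,,\qquad
W_{ii'}=\frac{\beta_i\cdot\beta_{i'}}{(\beta_i\cdot\eta)(\beta_{i'}\cdot\eta)}\,.
\label{real}
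\end{equation}
Here $\eta=(1,\hat n)$, $\int_{\hat n}=\int d\Omega/4\pi$, and $O^{ab}(\hat n)$ is
the matrix $O$ with an extra adjoint line along $\eta$.

We choose color bases in which all products $T_i\cdot T_{i'}$ are real matrices,
such as the usual bases of traces. Any fully contracted product of generators is
then real, with or without an additional factor $if^{abc}$. Real and imaginary
parts of $\I$ refer to such a basis. Spin-summed Born hard functions of
parity-conserving processes are real, and probe only ${\rm Re}\,\I$.

\subsection{Requirements for NRQCD factorization}

Call a matrix a {\it pair operator} if it is a combination of $\Pi$ and the
identity, with coefficients that depend only on $\gamma$ and $\vep$. In
Eq.~(\ref{nrqcd}) the colors and directions of the light partons are summed inside
$d\hat\sigma$. The poles of the cross section can therefore be matched to universal
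matrix elements only if $\I$ is a pair operator. This is the condition tested in
Refs.~\cite{NQS,NQS06,BCEKL}, stated for a general hard process.

Those papers cut off the ultraviolet region instead of subtracting it. Such a
change multiplies $\I$ by finite coefficient functions, which may depend on the
$l_j$. It adds products of these functions with lower-order poles, which have the
allowed form as long as those poles are pair operators. It does not change the
leading pole that is left unmatched.

A simple observation will be used repeatedly. Suppose that a term does not depend
on the $l_j$, and contains light-line generators only through the sum $\sum_jT_j^a$.
Color conservation replaces this sum by $-T_1^a-T_2^a$, and the term is a pair
operator.

\section{Retarded Fields and Next-to-leading Order}

\subsection{The sum over final states}

We evaluate Eq.~(\ref{Fdef}) in position space and Feynman gauge, using the closed
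time path formalism \cite{SK}. In this formalism inclusive sums turn the propagators
attached to sources into retarded ones (see, for example, Ref.~\cite{Gelis}), so that
real and virtual terms never appear separately.

Let $A_+$ and $A_-$ be the fields in the amplitude and its conjugate, and define
$\bar A=(A_++A_-)/2$ and $\delta A=A_+-A_-$. An attachment to line $i$ acts on the
color matrix $O$ that stands for all later times as
\begin{equation}
O\ \to\ ig\,d\lambda\left(\beta_i\cdot\bar A^a\,[T_i^a,O]
-\tfrac12\,\beta_i\cdot\delta A^a\,\{T_i^a,O\}\right).
\label{attach}
\end{equation}
The propagator $\langle\delta A\,\delta A\rangle$ vanishes,
$\langle\bar A\bar A\rangle$ is real, and
\begin{equation}
\langle\bar A^{a\mu}(x)\,\delta A^{b\nu}(0)\rangle=i\delta^{ab}g^{\mu\nu}G_R(x)\,,
\qquad
G_R(x)=\frac{\theta(x^0)\,(x^2)_+^{\vep-1}}{2\pi^{1-\vep}\,\Gamma(\vep)}\,.
\end{equation}
The three-gluon vertex has legs $\delta A\,\bar A\bar A$ or
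$\delta A\,\delta A\,\delta A$. A $\delta A$ attachment thus acts as a classical
source, with charge $\frac12\{T_i^a,\,\cdot\,\}$.

Because $\Pi$ commutes with the light-line generators, {\it the last attachment on
any light line carries $\delta A$}. As an infrared regulator we end both heavy lines
at the same proper time $\tau_0$. By causality the light lines need no cutoff, and
we may take $\vep>0$. The regulator is Lorentz invariant, and preserves invariance
under rescalings of each $l_j$. The ends of the heavy lines have ultraviolet
divergences of their own. These are local on a single line, and are removed by
factors that do not involve the $l_j$.

\subsection{The fields of the lines}

The retarded field of a line with charge $T^a$ is
$A^{a\mu}=(g\mu^\vep/4\pi)\,T^a\beta^\mu\phi_\beta$, where
\begin{equation}
\phi_\beta(x)=4\pi\int_0^\infty d\lambda\;G_R(x-\lambda\beta)\,,\qquad
\beta\cdot\dd\phi_\beta=4\pi G_R(x)\,.
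\label{phi}
\end{equation}
It is supported in the future light cone of the origin. For lightlike and timelike
lines the integral gives
\begin{equation}
\phi_l=\frac{(\pi x^2)_+^{\vep}}{\Gamma(1+\vep)\;l\cdot x}\,,\qquad
\phi_{v_I}=(x^2)_+^{\vep}\,w_I(x)\,,\qquad
w_I\big|_{\vep=0}=\frac1{\sqrt{(v_I\cdot x)^2-x^2}}\,.
\label{fields}
\end{equation}
The function $w_I$ is smooth at the cone. To see this, write
$(x-\lambda v_I)^2=(\lambda_--\lambda)(\lambda_+-\lambda)$, with
$\lambda_-\lambda_+=x^2$, and rescale $\lambda$ by $\lambda_-$.

Equation (\ref{fields}) has two consequences. First, a retarded gluon that runs
directly from any line to a light line gives zero, because $(x^2)^\vep$ vanishes on
the cone and $l_j^2=0$. Second, the field of light line $j$ along a heavy line does
not depend on $l_j$:
\begin{equation}
g\mu^\vep\,v_I\cdot A^a(\tau v_I)=T_j^a\,\frac{a(\tau)}{\tau}\,,\qquad
a(\tau)=\as\,\frac{(\pi\mu^2\tau^2)^\vep}{\Gamma(1+\vep)}\,.
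\label{onaxis}
\end{equation}

At one loop the light lines enter only through Eq.~(\ref{onaxis}). The regulated
one-loop function is thus a pair operator, and so is $\I^{(1)}$. In other words,
$\Gamma^{(1)}$ maps pair operators to pair operators. For a pair created as an octet,
Eqs.~(\ref{rg}) and (\ref{real}) give
$\I^{(1)}=(1-\gamma\coth\gamma)/(2\pi N_c\vep)$, in agreement with
Refs.~\cite{NQS,BCEKL}.

\section{The Infrared Factor at NNLO}

\subsection{Summary of results}

Define
\begin{equation}
L_j=\ln\frac{l_j\cdot v_1}{l_j\cdot v_2}\,,\qquad
\Lambda=\sum_jL_j\;T_1\cdot T_j\,.
\end{equation}
We will show that, for any number of light lines in any representations,
\begin{equation}
{\rm Re}\,\I^{(2)}=\frac{N_c}{8\vep}\,(\coth\gamma-1)\,
\big(\Lambda\Pi+\Pi\Lambda\big)\ +\ \text{pair operator}\,.
\label{main2}
\end{equation}
The first term comes entirely from the diagram in which a three-gluon vertex joins
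the quark, the antiquark and one light line.

The one-loop counterterms act on a pair operator and produce another one. We
therefore need to examine only the two-loop diagrams themselves. Those that touch no
light line give pair operators. Those that touch no heavy line sum to zero by
unitarity. We now go through the rest.

\subsection{Ladder-like and self-energy diagrams}

Consider diagrams with two separate gluons, and suppose first that every attachment
to a light line carries $\delta A$. Each such gluon must end on a heavy line, where
its field is given by Eq.~(\ref{onaxis}). By Eq.~(\ref{attach}), two such
attachments to the same light line have the symmetric color factor
$\frac12\{T_j^a,T_j^b\}$. Their order is then irrelevant, and they combine with
attachments to different lines into the symmetrized square of the total light
charge. The sum is a pair operator.

Otherwise, some light line has an $\bar A$ attachment, followed by a $\delta A$
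attachment whose gluon ends on a heavy line. The first gluon cannot be retarded,
since it would then vanish. It must be an $\langle\bar A\bar A\rangle$ propagator.
It cannot end on another light line, where it would be the last attachment, and so it
ends on a heavy line. The diagram has three commutators from Eq.~(\ref{attach}), each
with a factor $i$, and is imaginary.

A single gluon with a self-energy insertion connects one light line to one heavy
line. It could depend on direction only through $l_j\cdot v_I$, which is excluded by
invariance under rescaling of $l_j$. It is linear in $T_j$, and the sum over $j$ is a
pair operator.

\subsection{Three-gluon diagrams with one heavy line}

If the vertex joins only lines $I$ and $j$, with two legs on either of them, the same
rescaling argument applies. The color factor is again linear in $T_j$, because
$f^{abc}T_j^bT_j^c\propto T_j^a$.

If the vertex joins $I$ to two different light lines $j$ and $k$, the color factor
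contains $f^{abc}T_j^bT_k^c$. The remaining factor must then be antisymmetric under
$l_j\leftrightarrow l_k$. It can depend on direction only through
$(v_I\cdot l_j)(v_I\cdot l_k)/(l_j\cdot l_k)$, which is symmetric. These diagrams
vanish.

\subsection{Three-gluon diagrams with both heavy lines}

In the remaining diagrams the vertex joins lines $1$, $2$ and $j$. The light line
carries $\delta A$, so the vertex is of type $\delta A\,\bar A\bar A$. Its $\delta A$
leg connects to $\bar A$ on one heavy line, which we call $I$. If the other heavy
line, $J$, also carries $\bar A$, the diagram has two factors of $i$ and one
$f^{abc}$, and is imaginary.

The real part therefore has three retarded propagators. It is the color rotation of
line $I$ in the second-order classical field of lines $J$ and $j$. This field obeys
\begin{equation}
\Box A^{a\mu}=gf^{abc}\left[\,2A^{b\nu}\dd_\nu A^{c\mu}-A^b_\nu\,\dd^\mu A^{c\nu}
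+(\dd\cdot A^b)A^{c\mu}\right],
\label{YM}
\end{equation}
with first-order fields on the right. Its contribution to $F$ is
\begin{equation}
\frac{i\as^2}{4\pi}\;K_{IJ}\;f^{abc}\,T_j^b\;
\tfrac12\big\{T_J^c,[T_I^a,\Pi]\big\}\,.
\label{diagram}
\end{equation}
Writing $l=l_j$ and $\phi_J=\phi_{v_J}$, and suppressing powers of $\mu$, we have
\begin{align}
K_{IJ}=\int d^Dx\;\psi_I\,\Big[\,&(v_I\cdot v_J)\,
\big(2\phi_l\;l\cdot\dd\phi_J+\phi_J\;l\cdot\dd\phi_l\big)\nonumber\\
&-(l\cdot v_J)\,\big(\phi_l\;v_I\cdot\dd\phi_J-\phi_J\;v_I\cdot\dd\phi_l\big)
\nonumber\\
&-(l\cdot v_I)\,\big(2\phi_J\;v_J\cdot\dd\phi_l+\phi_l\;v_J\cdot\dd\phi_J\big)
\Big]\,,
\label{Kdef}
\end{align}
where $D=4-2\vep$ and $\psi_I(x)=4\pi\int_0^{\tau_0}d\tau\,G_R(\tau v_I-x)$.

Near the origin the cutoff can be ignored. Inside the future cone, $\psi_I$ is then
the static Coulomb potential of line $I$. It is smooth at the cone, satisfies
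$v_I\cdot\dd\psi_I=0$, and equals $w_I$ at $\vep=0$. We integrate by parts in the
terms $\phi_J\,l\cdot\dd\phi_l$ and $\phi_l\,v_I\cdot\dd\phi_J$. Derivatives of the
cutoff give no singularity at the origin, and we find $K_{IJ}=K_a+K_b+K_c$, with
\begin{align}
K_a&=\cosh\gamma\int d^Dx\;\phi_l\;l\cdot\big(\psi_I\,\dd\phi_J-\phi_J\,\dd\psi_I\big)\,,
\nonumber\\
K_b&=-2\int d^Dx\;\psi_I\,\phi_J\;b\cdot\dd\phi_l\,,\qquad
b=(l\cdot v_I)\,v_J-(l\cdot v_J)\,v_I\,,\nonumber\\
K_c&=-(l\cdot v_I)\int d^Dx\;\psi_I\,\phi_l\;v_J\cdot\dd\phi_J\,.
\end{align}
By Eq.~(\ref{phi}), $K_c$ does not involve $v_J$. It depends only on $v_I$ and $l$,
and is therefore a constant.

In $K_a$ and $K_b$ the integral over the overall scale of $x$ is
$\int_0^{\tau_0}d\tau\,\tau^{4\vep-1}=\tau_0^{4\vep}/4\vep$. We will see that the
integrals at fixed scale have finite limits, so this is the only pole. In taking the
limit we must keep the derivatives that act on $(x^2)^\vep$. Both retarded fields
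carry this factor, and
\begin{equation}
(x^2)_+^{\vep}\,\dd^\mu(x^2)_+^{\vep}=2\vep\,x^\mu\,(x^2)_+^{2\vep-1}\ \to\
x^\mu\,\delta(x^2)\,.
\label{shock}
\end{equation}
On the cone $w_I=1/(v_I\cdot x)$. For a function $f$ of degree $-2$, the integral
$\int d^4x\,\delta(x^2)f(x)$ equals $2\pi\int_{\hat n}f(\eta)$ per unit logarithm of
the scale. Below, $\doteq$ denotes equality of coefficients of $1/4\vep$.

\subsubsection{Contributions from the light cone}

Since $b\cdot l=0$, the derivative in $K_b$ acts only on $(x^2)^\vep$. The factor
$b\cdot x$ that results vanishes along $l$. As a result $(b\cdot x)/(l\cdot x)$ grows
at most like the inverse transverse distance from the line, uniformly inside the cone,
and is integrable. Using Eq.~(\ref{int1}) of the appendix,
\begin{equation}
K_b\doteq-4\pi\int_{\hat n}\big(W_{Il}-W_{Jl}\big)
=-4\pi\ln\frac{l\cdot v_I}{l\cdot v_J}\,.
\end{equation}
In $K_a$, Eq.~(\ref{shock}) supplies a factor $l\cdot x$ that cancels the denominator
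of $\phi_l$, and
\begin{equation}
K_a^{\rm cone}\doteq2\pi\int_{\hat n}W_{12}=2\pi\,\gamma\coth\gamma\,.
\end{equation}

\subsubsection{Contribution from the interior}

The rest of $K_a$ converges absolutely at $\vep=0$. At fixed $x^0$ its only
singularities are $1/(l\cdot x)$ and inverse squares of the distances to the heavy
lines. Following Ref.~\cite{CSSS}, we put $x=\tau y$, with $y$ on the unit hyperboloid.
Then
\begin{equation}
w_I=\frac{p_I}\tau\,,\qquad p_I=\frac1{\sinh\rho_I}\,,\qquad
(\nabla^2+1)\,p_I=-4\pi\,\delta(y,v_I)\,,
\end{equation}
where $\rho_I$ is the geodesic distance from $y$ to $v_I$.

The vector $w_I\dd w_J-w_J\dd w_I$ is tangent to the hyperboloid, and
$l^\mu\phi_l=\dd^\mu\ln(l\cdot x)$. With $\chi=\ln(l\cdot y)$, Green's theorem gives
\begin{align}
K_a^{\rm int}&\doteq-\cosh\gamma\int d^3y\;\nabla\chi\cdot
\big(p_I\nabla p_J-p_J\nabla p_I\big)\nonumber\\
&=\cosh\gamma\int d^3y\;\chi\,\big(p_I\nabla^2p_J-p_J\nabla^2p_I\big)
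=4\pi\coth\gamma\;\ln\frac{l\cdot v_I}{l\cdot v_J}\,.
\end{align}
There is no surface term. At large radius $\rho$ the radial current falls as
$e^{-4\rho}$, while the area grows as $e^{2\rho}$ and $\chi$ grows at most linearly.

Adding the three contributions,
\begin{equation}
K_a+K_b=\frac{\pi}{\vep}\left[(\coth\gamma-1)\ln\frac{l\cdot v_I}{l\cdot v_J}
+\frac12\,\gamma\coth\gamma\right]+{\cal O}(\vep^0)\,.
\label{Kresult}
\end{equation}

\subsection{Color factors and universality}

The infrared pole is minus the ultraviolet pole of Eq.~(\ref{diagram}). The first
term of Eq.~(\ref{Kresult}) is odd under $I\leftrightarrow J$. In the sum over the two
assignments it multiplies
\begin{equation}
\tfrac12f^{abc}\,T_j^b\Big(\{T_2^c,[T_1^a,\Pi]\}-\{T_1^c,[T_2^a,\Pi]\}\Big)
=-\big[f^{abc}\,T_1^aT_2^bT_j^c\,,\Pi\big]\,.
\end{equation}
Its contribution to $\I^{(2)}$ is thus
\begin{equation}
\frac{\coth\gamma-1}{4\vep}\sum_jL_j\,\big[if^{abc}\,T_1^aT_2^bT_j^c\,,\Pi\big]\,.
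\end{equation}
Now $if^{abc}T_1^aT_2^b=[T_1\cdot T_2,T_1^c]=-\frac12N_c[\Pi,T_1^c]$. Together with
$\Pi T_1^c\Pi=0$, this turns the commutator into
$\frac12N_c\{T_1\cdot T_j,\Pi\}$. The other terms of $K_{IJ}$ are independent of
direction and linear in $T_j$, so they give a pair operator. This proves
Eq.~(\ref{main2}).

The second term of Eq.~(\ref{Kresult}) provides a check. Between octet states of the
pair, $T_1^a\Pi T_1^b=|a\rangle\langle b|/2N_c$. The color factor of
Eq.~(\ref{diagram}), summed over both assignments and over $j$, then equals $-i$. The
three-gluon diagrams with one light leg contribute
\begin{equation}
\frac{1}{8\vep}\,(1-\gamma\coth\gamma)
\label{check}
\end{equation}
to the octet block of $\I^{(2)}$, where the constant is fixed because their sum
vanishes for $v_1=v_2$. The factor $\I^{(8\to1)}$ of Ref.~\cite{NQS} is normalized
to $N_c(N_c^2-1)/2$ times ours. Equation (\ref{check}) then reproduces the magnitude
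and velocity dependence of the pole found in Refs.~\cite{NQS,NQS06}, with the sign
as corrected in Ref.~\cite{BCEKL}.

The new term in Eq.~(\ref{main2}) connects a singlet pair on one side of the cut to an
octet pair on the other. A single adjoint line forces the pair to be an octet on both
sides. The term is therefore absent from every gauge-completed matrix element, and
from the earlier tests. It is present as soon as there are two light partons. Since
$\Pi\,T_1\cdot(T_1+T_2)=0$, color conservation gives in that case
\begin{equation}
\Pi\Lambda=(L_j-L_k)\;\Pi\;T_1\cdot T_j\,.
\label{twolines}
\end{equation}
{\it Whenever the Born hard function has ${\rm Tr}\,[{\cal H}\,\{\Lambda,\Pi\}]\neq0$,
the cross section has a pole at relative order $\as^2$ that gauge-completed matrix
elements do not match.} Gluon fragmentation into a pair and a gluon is an example, as
the next section shows.

\section{The Gauge-completed Matrix Element at Three Loops}

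\subsection{The leading direction-dependent pole}

We now specialize to one adjoint line $l$, the case of
Refs.~\cite{NQS,NQS06,BCEKL}. The color space is spanned by a single unit vector,
\begin{equation}
|s\rangle=\frac1{\sqrt{N_c^2-1}}\sum_e|e\rangle_{\rm pair}\,|e\rangle_l\,.
\end{equation}
On this space a Hermitian matrix is a real number, and $\{\Lambda,\Pi\}$ vanishes.
Hence $\I^{(1)}$ and $\I^{(2)}$ do not depend on $l$.

At third order, Eq.~(\ref{rg}) reads
\begin{equation}
-6\vep\,\I^{(3)}=\Gamma^{(3)}[\Pi]+\Gamma^{(2)}[\I^{(1)}]+\Gamma^{(1)}[\I^{(2)}]
+2b_0\I^{(2)}+b_1\I^{(1)}\,.
\label{rg3}
\end{equation}
The first term on the right is finite, and affects only the single pole. The last two
are independent of $l$. So is the second, because $\I^{(1)}$ is a combination of
$\Pi$ and the identity, $\Gamma^{(2)}$ annihilates the identity, and
$\Gamma^{(2)}[\Pi]$ is determined by $\I^{(1)}$ and $\I^{(2)}$.

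In the third term, the virtual part of $\Gamma^{(1)}$ acts within the one-dimensional
space. The real part, however, involves $\I^{(2)}$ for {\it two} light lines. The
imaginary part of that matrix drops out, since Eq.~(\ref{real}) maps it to a number
that is both imaginary and Hermitian. Its pair-operator part is mapped by
$\Gamma^{(1)}$ to a pair operator. Up to terms independent of $l$, therefore,
\begin{equation}
\I^{(3)}=-\frac{N_c}{48\vep^2}\,(\coth\gamma-1)\;
\langle s|\,\Gamma^{(1)}_{\rm real}\big[\{\Lambda,\Pi\}\big]\,|s\rangle
+{\cal O}(1/\vep)\,.
\label{I3}
\end{equation}

\subsection{The real gluon}

Let $L_l$ and $L_\eta$ be the values of $L_j$ for the Wilson line and the emitted
gluon. By Eq.~(\ref{twolines}), $\Pi\Lambda=(L_l-L_\eta)\,\Pi\,T_1\cdot T_l$. The
projector selects emission from the quark or antiquark on one side of the cut, with
opposite signs. Thus
\begin{equation}
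\langle s|\,\Gamma^{(1)}_{\rm real}\big[\{\Lambda,\Pi\}\big]\,|s\rangle
=-\frac2\pi\int_{\hat n}(L_l-L_\eta)\sum_{i=1,2,l}c_i\,\big(W_{1i}-W_{2i}\big)\,,
\label{emit}
\end{equation}
where $c_i=\langle s|\,T_1^a\,\Pi\,T_1^b\,T_l^b\,T_i^a\,|s\rangle$.

Using $T_1^a\Pi T_1^b=|a\rangle\langle b|/2N_c$ and $(T_l^a)_{bc}=-if^{abc}$, we find
\begin{equation}
c_l=-\frac{f^{bac}f^{acb}}{2N_c(N_c^2-1)}=-\frac12\,,\qquad c_1=c_2=\frac14\,.
\end{equation}
The second result follows from $c_1+c_2+c_l=0$ and
$c_1-c_2\propto f^{abc}d^{abc}=0$. The integral in Eq.~(\ref{emit}) is then
\begin{align}
R&=\int_{\hat n}(L_l-L_\eta)\left[\tfrac14(W_{11}-W_{22})-\tfrac12(W_{1l}-W_{2l})\right]
\nonumber\\
&=\frac12(\gamma\coth\gamma-1)-\frac14\big(\gamma^2+L_l^2\big)\,,
\label{R}
\end{align}
by Eqs.~(\ref{int2}) and (\ref{int3}). It has no collinear divergence, because
$L_l-L_\eta$ vanishes when the gluon is parallel to $l$. Its integrand is the
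soft-gluon limit of the coefficient of the NNLO pole for $g\to Q\bar Qg$, which we now
see is nonzero.

Combining Eqs.~(\ref{I3}), (\ref{emit}) and (\ref{R}), the full direction dependence
of the three-loop double pole is
\begin{equation}
\I^{(3)}\big|_{l\text{-dependent}}=-\frac{N_c}{96\pi\,\vep^2}\,(\coth\gamma-1)\,
\ln^2\frac{l\cdot v_1}{l\cdot v_2}+{\cal O}(1/\vep)\,.
\label{main3}
\end{equation}
Multiplication by $\as^3N_c(N_c^2-1)/2$ gives Eq.~(\ref{intro3}). For small velocity,
\begin{equation}
(\coth\gamma-1)\,L_l^2=\big(2v-4v^2+\dots\big)\cos^2\theta\,.
\end{equation}
The first term is enhanced by Coulomb exchange. The second is of order $v^2$, the
order originally studied in Ref.~\cite{NQS}, and breaks the rotational invariance
found there. It has the form $(\vec v\cdot\hat l\,)^2$, whose coefficient in the gluon
fragmentation function was found to be finite at order $\as^3$ in Ref.~\cite{ZMMC}.
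Equation (\ref{main3}) enters that function at order $\as^4$.

For a process with one recoiling gluon, this pole could be matched by pointing $l$
along the gluon. The matrix element would then depend on the kinematics of the hard
process, which is what Eq.~(\ref{nrqcd}) excludes.

\section{Velocity Expansion and Bound States}

\subsection{The dipole approximation}

At leading order in $v$ we can rederive Eq.~(\ref{main2}) from the field strength
alone. Inside the cone, light line $j$ produces the potential
$g\mu^\vep A^{a\mu}=T_j^a\,a(\sqrt{x^2})\,l_j^\mu/(l_j\cdot x)$. At the position of
the pair, in its rest frame, the magnetic field vanishes and
\begin{equation}
g\mu^\vep\,\vec E^{\,a}(t)=-\frac{\dot a(t)}{t}\sum_jT_j^a\,\hat l_j\,.
\label{E}
\end{equation}
The field of a lightlike line is a pure gauge, as assumed in the all-orders argument
of Ref.~\cite{Nayak}, only when $a$ is constant.

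In potential NRQCD \cite{pNRQCD}, the Coulomb and dipole terms of the Hamiltonian for
a pair at separation $\vec r$ are
\begin{equation}
h(t)=V(r)\;T_1\cdot T_2+\frac{\dot a(t)}{2t}\sum_j(\vec r\cdot\hat l_j)\;
T_j\cdot(T_1-T_2)\,.
\label{ham}
\end{equation}
For free quarks, $\vec r=2\vec vt$ and $V=a(t)/2vt$, up to a factor
$1+{\cal O}(\vep)$. Since $L_j\simeq-2\vec v\cdot\hat l_j$, the commutator of the
dipole term with $\Pi$ is $-\dot a\,[\Lambda,\Pi]$.

We evolve $\Pi$ from a short time $t_0$ to infinity with $\vep<0$, so that
$a(\infty)=0$. The first-order term is $ia(t_0)[\Lambda,\Pi]$. It is finite, because
$\dot a$ is of order $\vep$. The second-order term, with the Coulomb exchange first, is
\begin{equation}
\int_{t_0}^\infty dt_1\,\frac{a(t_1)}{2vt_1}\int_{t_1}^\infty dt_2\;\dot a(t_2)\;
\big[T_1\cdot T_2,[\Lambda,\Pi]\big]
=\frac{a^2(t_0)\,N_c}{16\,v\,\vep}\,\{\Lambda,\Pi\}\,.
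\end{equation}
The opposite ordering gives zero, since $T_1\cdot T_2$ commutes with $\Pi$. As
$\coth\gamma-1\to1/2v$, this agrees with Eq.~(\ref{main2}) in sign and magnitude.

\subsection{Four dimensions}

In the calculation above, it is the regulator that makes $a$ depend on time. In four
dimensions the running of the coupling has the same effect. We show this for the term
proportional to the number $n_f$ of light flavors, which cannot cancel against gluonic
terms for general $n_f$.

A quark loop multiplies the transverse part of the retarded propagator by
$1+(n_f\as/6\pi)\ln(-k^2/\mu^2)$, up to a constant. The longitudinal part does not
contribute to $\vec E$. The retarded Fourier transform of $(-k^2)^{-1-\delta}$ is
\begin{equation}
\frac{\theta(x^0)\,(x^2)_+^{\delta-1}}{2\pi\,4^\delta\,\Gamma(\delta)\,\Gamma(1+\delta)}\,.
\end{equation}
Integrating along $l_j$ and differentiating at $\delta=0$, we recover Eq.~(\ref{E})
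with
\begin{equation}
\dot a(t)=-\frac{n_f\,\as^2}{3\pi t}\,.
\end{equation}

Now let $H$ be a weakly coupled $P$-wave state of quarks of mass $m$, with wave
function $\psi_H$ and energy $E_H<0$ relative to threshold. By Eq.~(\ref{ham}), an
octet pair created at $\vec r=0$ becomes $H$ with amplitude
\begin{equation}
{\cal A}=-i\int_{1/\mu}^\infty\frac{dt}t\;\dot a(t)\sum_j\hat l_j\cdot\vec f(t)\;
\Pi\,T_1\cdot T_j\,,\qquad
\vec f(t)=e^{iE_Ht}\,\langle H|\,\vec r\;e^{-ih_8t}\,|\vec r=0\rangle\,.
\end{equation}
Here $h_8$ is the octet Coulomb Hamiltonian, and $|E_H|\ll\mu\lesssim m$.

For $t\ll1/|E_H|$, the relations $[\vec r,\vec p^{\,2}/m]=2i\vec p/m$ and
$\psi_H(0)=0$ give $\vec f\simeq(2it/m)\nabla\psi_H^*(0)$. For $t\gg1/|E_H|$, $\vec f$
is bounded and the integral converges. Hence
\begin{equation}
{\cal A}=-\frac{2n_f\,\as^2}{3\pi m}\,\ln\frac\mu{|E_H|}\;
\sum_j\hat l_j\cdot\nabla\psi_H^*(0)\;\Pi\,T_1\cdot T_j
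+\text{nonlogarithmic terms}\,.
\label{bound}
\end{equation}
This term depends on the binding energy, so it cannot belong to a coefficient
function. It depends on the directions of the jets, so it cannot belong to a universal
matrix element. It is imaginary relative to the direct singlet amplitude, which is
proportional to $i\nabla\psi_H^*(0)$. Their interference therefore multiplies
${\rm Im}\,{\cal H}$, which can arise from polarization or from loop corrections to
the hard process.

\section{Conclusions}

We have shown that the infrared poles in singlet pair production depend on the
directions of massless spectators. At NNLO the dependence of the real part is given by
Eq.~(\ref{main2}), for any number of outgoing partons and all $v$. It lies entirely in
singlet-octet interference, so the earlier two-loop results for octet pairs are
unaffected. At three loops it reaches the gauge-completed octet matrix element itself,
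through Eq.~(\ref{main3}). Gauge completion with a single Wilson line therefore does
not yield a universal NRQCD factorization to all orders.

Several things remain to be computed. We have not determined the imaginary part of the
NNLO pole, the three-loop single pole, or the gluonic counterpart of
Eq.~(\ref{bound}), and we have not treated colored incoming lines. None of these can
remove the poles found here. Our calculation also does not fix the size of the effect
for physical quarkonia. It is of high order for weakly coupled states, but
Eq.~(\ref{E}) ties it to the running of the coupling at times of order $1/mv^2$, where
for charmonium the coupling is not small.

\appendix
\section{Appendix}

Here we evaluate the angular integrals. All integrands have degree $-2$ in $\eta$, so
the integrals may be done in any frame and with any normalization of $\eta$.

\subsection{Integrals without the lightlike vector}

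In the rest frame of $v_1$ we have $W_{11}=1$ and
$\eta\cdot v_2=\cosh\gamma-c\sinh\gamma$, where $c$ is the cosine of the polar angle.
Elementary integrations give
\begin{equation}
\int_{\hat n}W_{12}=\gamma\coth\gamma\,,\qquad
-\int_{\hat n}W_{11}L_\eta=\int_{\hat n}W_{22}L_\eta=\gamma\coth\gamma-1\,.
\label{int0}
\end{equation}
Since $\int_{\hat n}W_{11}=\int_{\hat n}W_{22}=1$,
\begin{equation}
\int_{\hat n}(L_l-L_\eta)(W_{11}-W_{22})=2(\gamma\coth\gamma-1)\,.
\label{int2}
\end{equation}

\subsection{Integrals with the lightlike vector}

Use light-cone coordinates with $l\cdot\eta=\eta^+=1$ and $\eta_\perp=z$, so that
$\int_{\hat n}=\int d^2z/4\pi$. Define $m_I=1/v_I^+$, $z_I=v_{I\perp}/v_I^+$ and
$\Delta_I=(z-z_I)^2+m_I^2$. Then
\begin{equation}
W_{Il}=\frac2{\Delta_I}\,,\qquad
W_{12}=\frac{4m_1m_2\cosh\gamma}{\Delta_1\Delta_2}\,,\qquad
\cosh\gamma=\frac{(z_1-z_2)^2+m_1^2+m_2^2}{2m_1m_2}\,,
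\end{equation}
and $L_\eta-L_l=\ln(\Delta_1/\Delta_2)$. It follows at once that
\begin{equation}
\int_{\hat n}(W_{1l}-W_{2l})=\ln\frac{m_2}{m_1}=L_l\,.
\label{int1}
\end{equation}

The last integral is
\begin{equation}
B=\int_{\hat n}(L_l-L_\eta)(W_{1l}-W_{2l})
=\frac1{2\pi}\int d^2z\left(\frac1{\Delta_2}-\frac1{\Delta_1}\right)
\ln\frac{\Delta_1}{\Delta_2}\,.
\end{equation}
We differentiate with respect to $z_1$, trade $\nabla_{z_1}$ for $-\nabla_z$ on
$\Delta_1$, and integrate by parts in the term that retains the logarithm. With
Eq.~(\ref{int0}) this gives
\begin{equation}
\nabla_{z_1}B=\frac{z_1-z_2}\pi\int\frac{d^2z}{\Delta_1\Delta_2}
=\frac{(z_1-z_2)\,\gamma}{m_1m_2\sinh\gamma}=\nabla_{z_1}\frac{\gamma^2}2\,.
\end{equation}
At $z_1=z_2$ we have $\gamma=|L_l|$. Taking $\ln(\Delta_1/\Delta_2)$ as the
integration variable there gives $B=L_l^2$. Hence
\begin{equation}
B=\tfrac12\big(\gamma^2+L_l^2\big)\,.
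\label{int3}
\end{equation}

\end{document}
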